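\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,dsfont}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Uc}{\mathscr{U}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title[Stochastic primitive equations by contraction]
{A contraction proof of local well-posedness for the three-dimensional stochastic inviscid primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Lin proved local existence of martingale solutions and pathwise uniqueness, in spaces of analytic functions, for the three-dimensional stochastic primitive equations with no viscosity or with vertical viscosity only. We give one short proof of both theorems. Half a derivative below the regularity of the data, the radially truncated nonlinearity is globally Lipschitz, with a constant that the shrinking radius of analyticity absorbs. Banach's fixed point theorem then produces a solution on any given stochastic basis, and the same inequality gives uniqueness. The proof uses one convolution estimate and It\^o's formula for a single Fourier mode. It needs no Galerkin approximation, compactness, or change of probability space.
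\end{abstract}

\maketitle

MSC Subject Classifications: 35Q86, 60H15, 76M35, 35Q35\\

Keywords: stochastic primitive equations; hydrostatic Euler equations; hydrostatic Navier--Stokes equations; analytic solutions; contraction mapping

\section{Introduction}

The subject of this paper is the system of stochastic primitive equations (PEs) without horizontal viscosity,
\begin{subequations}\label{PE}
\begin{align}
&dV+\big(V\cdot\nabla V+w\partial_zV-\nu\partial_{zz}V+f_0V^\perp+\nabla p+f\big)\,dt=\sigma(V)\,dW,\\
&\partial_zp=0,\\
&\nabla\cdot V+\partial_zw=0.
\end{align}
\end{subequations}
The unknowns are the horizontal velocity $V=(V_1,V_2)$, the vertical velocity $w$ and the pressure $p$. The gradient $\nabla$ is horizontal, $V^\perp=(-V_2,V_1)$, $f_0\in\mathbb R$ is the Coriolis parameter, $f$ is a deterministic force, and $W$ is a cylindrical Wiener process. The vertical viscosity $\nu$ is zero for the hydrostatic Euler equations and positive for the hydrostatic Navier--Stokes equations. We work on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with $V$ even and $w$ odd in $z$.

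Hu and Lin \cite{HL} constructed local martingale solutions of \eqref{PE} for analytic data and proved pathwise uniqueness. Their construction goes through Galerkin approximation, higher moment and fractional time estimates, tightness, Skorokhod's theorem, and identification of the limit. Time continuity and uniqueness are then proved by separate arguments. We replace these steps by a single contraction. The obstacles, and the way each is handled, are as follows.

\begin{enumerate}
\item The nonlinearity $Q(V,V)=V\cdot\nabla V+w\partial_zV$ loses a derivative. As in \cite{HL}, we let the radius of analyticity decrease at a rate $\lambda$. This acts like a first order dissipation of strength $\lambda$.

\item Write $|\cdot|_s$ for the analytic norm with Sobolev index $s$, and let $r>\frac52$ be the index of the data. A cut-off keeps $|V|_r$ below a level $\rho$. However, the energy estimate at index $r$ for the difference of two solutions involves their norms $|\cdot|_{r+1/2}$, which the cut-off does not control; see \cite[Section 3.4]{HL}. We estimate differences at index $r-\frac12$ instead. There the dissipation controls $|\cdot|_r$, the norm that appears in the cut-off. If $\pi$ is the radial retraction onto the ball $\{|v|_r\le\rho\}$, then
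\[
|Q(\pi u,\pi u)-Q(\pi v,\pi v)|_{r-1}\le C\rho\,|u-v|_r
\]
for \emph{all} $u,v$ of finite norm. For $\lambda$ large compared with $1+\rho$, the Picard map is therefore a contraction.

\item The missing half derivative costs no extra work. At index $r$ the truncated nonlinearity has linear growth, so the Picard map preserves a ball in the stronger norm.

\item When $\nu>0$, only the horizontal radius decreases. The inequality $\lambda^2/\nu+\nu k_3^2/4\ge\lambda|k_3|$ shows that viscosity, together with an exponential weight in time, supplies the vertical part of the first order dissipation. Thus one proof covers both cases, with no anisotropic product estimate.
\end{enumerate}

\noindent{\bf Main results}. The notation and hypotheses in the next two theorems are explained in Section~\ref{sec:prelim}. The constant $C_*$ depends only on $r$ and on the constant $K$ in \eqref{noise}.

\begin{theorem}[Stochastic hydrostatic Euler]\label{thm:inviscid}
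Let $\nu=0$, $\tau_0>0$, $r>\frac52$ and $\rho\ge M>0$. Let $\sigma$, $f$ and $\mu_0$ satisfy \eqref{noise}, \eqref{force} and \eqref{initial}. Take any $\lambda\ge C_*(1+\rho)$ and set
\[
\tau(t)=\tau_0-\lambda t,\qquad T=\frac{\tau_0}{2\lambda}.
\]
On every stochastic basis carrying $W$ and an $\Fc_0$-measurable $V_0$ with law $\mu_0$, system \eqref{PE} has a local solution $(V,\eta\wedge T)$ with radius $\tau(t)$ and $V(0)=V_0$. Here $\eta>0$ is the first time at which $\|V(t)\|_{\tau(t),r,0}$ reaches $\rho$. In particular, there is a local martingale solution with initial law $\mu_0$. Pathwise uniqueness holds among all local solutions.
\end{theorem}

With vertical viscosity the data need only be analytic in the horizontal variables, and the noise may contain a small vertical transport term.

\begin{theorem}[Stochastic hydrostatic Navier--Stokes]\label{thm:viscous}
Let $\nu>0$, $\tau_0>0$, $r>\frac52$ and $\rho\ge M>0$. Let $\sigma$, $f$ and $\mu_0$ satisfy \eqref{noise}, \eqref{force} and \eqref{initial}. Take any $\lambda\ge C_*(1+\rho)$ and set
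\[
\tau(t)=\tau_0-\lambda t,\qquad \gamma(t)=\frac{\nu t}{8},\qquad T=\frac{\tau_0}{2\lambda}.
\]
Then all conclusions of Theorem~\ref{thm:inviscid} hold with horizontal radius $\tau(t)$ and vertical radius $\gamma(t)$, and with $\eta>0$ the first time at which $\|V(t)\|_{\tau(t),r,\gamma(t)}$ reaches $\rho$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{HL}. The rates used there are $C(1+\rho)$ and $C(1+\rho^2)$ with $C$ large, and both are allowed here. The solution in \cite{HL} is stopped when its norm reaches $\rho/2$, which happens no later than our $\eta$. That earlier time is positive only if the initial norm is below $\rho/2$, as it is when $\rho\ge2M$. Whenever it is positive, stopping our solution there gives the solution of \cite{HL}.

\medskip
\noindent{\bf Related literature}. The deterministic PEs with full viscosity are globally well-posed \cite{CT}. Without horizontal viscosity they are linearly ill-posed in Sobolev spaces \cite{Ren}. Analytic solutions were constructed in \cite{KTVZ,GILT} for $\nu=0$ and in \cite{PZZ,LLT} for $\nu>0$, and inviscid solutions can blow up \cite{CINT,Wong}. For the stochastic PEs with full or horizontal viscosity, see \cite{DGT,BS,SS}, and see \cite{AHHS} for an approach by stochastic maximal regularity.

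The work closest to ours is \cite{HL}, whose setting and linearly varying radii we adopt. Hu and Lin later obtained pathwise solutions in two dimensions under the Rayleigh condition \cite{HL2}. For linear noise of the form $c|\nabla_{x,z}|^sV\,dW$, Hu, Lin and Liu \cite{HLL1} transform the equation into a random PDE, which for $\frac45<s\le1$ they solve by a fixed point argument for each sample path. In \cite{HLL2} they treat fractionally dissipated PEs by Galerkin approximation and compactness, with a double cut-off that puts the square of a cut-off function in front of $Q$. They point out that this technique also yields pathwise solutions in the analytic setting of \cite{HL}. Our truncation is of the same squared type, and we claim no priority for the existence of pathwise solutions. The contribution here is the proof, in particular the use of item (2) to avoid compactness. For analytic solutions of the related stochastic Prandtl equation, see \cite{WZ}.

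Several classical ideas enter. Time-dependent exponential Fourier weights come from Foias and Temam \cite{FT} and Levermore and Oliver \cite{LO}. Combining a bound in a high norm with contraction in a low norm is the method of Kato \cite{Kato}; see also \cite{Majda}. Taking the supremum in time before summing over frequencies follows Chemin and Lerner \cite{CL}. Truncation by radial retraction is a standard device for stochastic equations. No result from the papers in this discussion is used in the proofs.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:proof} proves the two theorems together, and Section~\ref{sec:conclusion} contains closing comments. The convolution estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional settings}

Frequencies are written $k=(k',k_3)\in2\pi\mathbb Z^2\times2\pi\mathbb Z$. We put $\jb k=1+|k|$ and denote the Fourier coefficients of $v$ by $\hat v_k$. Let $\Dc_0$ be the space of $v\in L^2(\mathbb T^3;\mathbb R^2)$ that are even in $z$ and satisfy $\int_0^1\nabla\cdot v\,dz=0$. In Fourier variables these conditions read
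\begin{equation}\label{constraints}
\hat v_{-k}=\overline{\hat v_k},\qquad \hat v_{(k',-k_3)}=\hat v_k,\qquad k'\cdot\hat v_{(k',0)}=0 .
\end{equation}
The two cases use the following weights:
\[
\begin{array}{lll}
\nu=0:\quad & h(k)=|k|,\quad & m_s(k)^2=1+|k|^{2s},\\[3pt]
\nu>0: & h(k)=|k'|, & m_s(k)^2=1+|k'|^{2s}+|k_3|^{2s}.
\end{array}
\]
For $s>0$, in both cases $m_s$ is comparable to $\jb k^s$, and
\begin{equation}\label{m}
m_{s+1/2}(k)^2\le\jb k\,m_s(k)^2 .
\end{equation}
For $\tau,\gamma\ge0$, always with $\gamma=0$ when $\nu=0$, define
\[
\|v\|_{\tau,s,\gamma}^2=\sum_k m_s(k)^2\,e^{2\tau h(k)+2\gamma|k_3|}\,|\hat v_k|^2 .
\]
In the notation of \cite{HL}, this is $\|v\|_{\tau,s}^2$ if $\nu=0$ and $\|v\|^2_{\tau,s,\gamma,s}$ if $\nu>0$. Set
\begin{align*}
\Dc_{\tau,s,\gamma}&=\{v\in\Dc_0:\ \|v\|_{\tau,s,\gamma}<\infty\},\\
\Ec_{\tau,s,\gamma}&=\{v\in\Dc_0:\ \|v\|_{\tau,s+1/2,\gamma}^2+\nu\|\partial_zv\|_{\tau,s,\gamma}^2<\infty\}.
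\end{align*}
Here and below, terms with coefficient $\nu$ or $\delta$ are omitted when $\nu=0$.

Let $\Pi$ be the orthogonal projection of real, even vector fields onto $\Dc_0$. It projects $\hat v_{(k',0)}$ onto the orthogonal complement of $k'$ and leaves the other coefficients unchanged. Hence it increases none of our norms, and $(I-\Pi)v$ is a horizontal gradient independent of $z$. With
\[
w(u)=-\int_0^z\nabla\cdot u\,d\tilde z,\qquad Q(u,v)=u\cdot\nabla v+w(u)\,\partial_zv,
\]
the field $Q(u,v)$ is even in $z$ for smooth $u,v\in\Dc_0$, and system \eqref{PE} becomes
\begin{equation}\label{abstract}
dV+\big[\Pi Q(V,V)+f_0\Pi V^\perp+f-\nu\partial_{zz}V\big]\,dt=\sigma(V)\,dW .
\end{equation}

\subsection{Assumptions on noise, force and initial data}

Let $\Uc$ be a separable Hilbert space with orthonormal basis $(e_i)$, and let $L_2(\Uc,\Dc_0)$ be the space of Hilbert--Schmidt operators. Every norm on vector fields is extended to such operators by $\|g\|^2=\sum_i\|ge_i\|^2$.

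The noise coefficient is a map $\sigma:\Ec_{0,r-1/2,0}\to L_2(\Uc,\Dc_0)$. We assume that there are constants $K$ and $\delta$, with $\delta^2\le\nu/4$, such that for all $\tau\in[0,\tau_0]$ and all $\gamma$,
\begin{equation}\label{noise}
\begin{aligned}
\|\sigma(v)\|_{\tau,r,\gamma}^2&\le K+K\|v\|_{\tau,r+1/2,\gamma}^2+\delta^2\|\partial_zv\|_{\tau,r,\gamma}^2,\\
\|\sigma(u)-\sigma(v)\|_{\tau,r-1/2,\gamma}^2&\le K\|u-v\|_{\tau,r,\gamma}^2+\delta^2\|\partial_z(u-v)\|_{\tau,r-1/2,\gamma}^2 .
\end{aligned}
\end{equation}
The first line is required for $v\in\Ec_{\tau,r,\gamma}$, and the second for $u,v\in\Ec_{\tau,r-1/2,\gamma}$. The force satisfies
\begin{equation}\label{force}
f\in L^2(0,\infty;\Dc_{\tau_0,r,\gamma^*})\quad\text{for some }\gamma^*\ge\nu\tau_0/8 .
\end{equation}
The initial law $\mu_0$ is a Borel probability measure on $\Dc_{\tau_0,r,0}$ with
\begin{equation}\label{initial}
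\mu_0\big(\{v:\ \|v\|_{\tau_0,r,0}\ge M\}\big)=0 .
\end{equation}

\begin{remark}
Conditions \eqref{force} and \eqref{initial} are those of \cite{HL}, and \eqref{noise} follows from \cite[Section 2.2]{HL}. There, growth and Lipschitz bounds are assumed for all radii and \emph{every} Sobolev index $s\ge0$. We keep only the growth bound at $s=r$ and the Lipschitz bound at $s=r-\frac12$. For $\nu=0$ these are exactly \eqref{noise}.

For $\nu>0$, the left sides in \cite{HL} dominate ours. The right sides there have the Sobolev weight
\[
C\big(1+|k'|^{2s+1}+|k_3|^{2s}\big)+\delta^2\big(1+|k'|^{2s+1}+|k_3|^{2s+2}\big),
\]
which is at most $(C+\delta^2)m_{s+1/2}^2+\delta^2k_3^2m_s^2$. So we may take $K=C+\delta^2$. The smallness condition of \cite{HL} is $\delta^2\le p\nu/(8C_p)$, where $C_p$ is at least the It\^o coefficient $p/2$. It implies $\delta^2\le\nu/4$.
\end{remark}

\subsection{Stochastic preliminaries}

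A stochastic basis $(\Omega,\Fc,(\Fc_t),\Pb)$ is assumed to satisfy the usual conditions, and $W$ is an $(\Fc_t)$-cylindrical Wiener process on $\Uc$. Besides the definition of the It\^o integral \cite[Chapter 4]{DZ}, we use three standard facts \cite{KS}: It\^o's formula in finite dimensions, Doob's $L^2$ maximal inequality, and the Burkholder--Davis--Gundy inequality
\begin{equation}\label{BDG}
\Eb\sup_{t\le T}|\mathcal M_t|\le C\,\Eb\,[\mathcal M]_T^{1/2}.
\end{equation}
Here $\mathcal M$ is a real continuous local martingale with $\mathcal M_0=0$ and quadratic variation $[\mathcal M]$.

\subsection{Notion of solution}

\begin{definition}\label{def:solution}
Let $\tau>0$ and $\gamma\ge0$ be continuous functions on $[0,T]$, and let $e^{\phi_t}$ be the Fourier multiplier with symbol $e^{\phi_t(k)}$, where
\[
\phi_t(k)=\tau(t)h(k)+\gamma(t)|k_3| .
\]
Let $\zeta$ be a stopping time with $0<\zeta\le T$ a.s., and let $V(\cdot\wedge\zeta)$ be a progressively measurable $\Dc_0$-valued process. The pair $(V,\zeta)$ is a \emph{local solution} with radii $\tau,\gamma$ if
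\begin{gather*}
(e^{\phi}V)(\cdot\wedge\zeta)\in L^2\big(\Omega;C([0,T];H^r)\big),\\
\Eb\int_0^\zeta\Big(\|V\|_{\tau(t),r+1/2,\gamma(t)}^2+\nu\|\partial_zV\|_{\tau(t),r,\gamma(t)}^2\Big)dt<\infty,
\end{gather*}
and if, a.s., equation \eqref{abstract} integrated over $[0,t\wedge\zeta]$ holds in $\Dc_0$ for all $t\in[0,T]$. A \emph{local martingale solution} with initial law $\mu_0$ consists of a stochastic basis, a process $W$, and a local solution such that $V(0)$ has law $\mu_0$.
\end{definition}

This is the notion of \cite[Section 2.4]{HL}. We have spelled out what continuity means in a space that varies with time, with the radii stopped together with $V$.

\section{The inviscid and vertically viscous cases}\label{sec:proof}

\subsection{The modified system}\label{sec:modified}

Let $c=c(r)$ be the constant in Lemma~\ref{lem:product}, and put $C_*=\max\{1,2K,24c\}$. Fix $\lambda\ge C_*(1+\rho)$ and set
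\[
\tau(t)=\tau_0-\lambda t,\qquad\gamma(t)=\kappa t,\qquad T=\frac{\tau_0}{2\lambda}.
\]
We take $\kappa=\nu/8$ for existence and $\kappa=0$ for uniqueness. Sections~\ref{sec:modified} and \ref{sec:energy} apply to both values. Let
\[
\beta=\begin{cases}6|f_0|+\lambda,&\nu=0,\\ 6|f_0|+\lambda+\lambda^2/\nu,&\nu>0.\end{cases}
\]
After multiplication by $e^{\phi_t(k)-\beta t}$, the $k$-th mode of a solution of $\partial_ty=\nu\partial_{zz}y$ decays at the rate
\[
a(k)=\beta+\lambda h(k)-\kappa|k_3|+\nu k_3^2 .
\]
In both cases
\begin{equation}\label{a}
a(k)\ge6|f_0|+\lambda\jb k+\frac\nu2k_3^2 .
\end{equation}
For $\nu=0$ this is an equality. For $\nu>0$ it follows from $|k|\le|k'|+|k_3|$, from $\kappa|k_3|\le\nu k_3^2/8$ (recall that $k_3\in2\pi\mathbb Z$), and from $\lambda|k_3|\le\lambda^2/\nu+\nu k_3^2/4$.

Regard $a$ as a Fourier multiplier. Leaving the time $t$ out of the notation, write
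\[
|v|_s=\|v\|_{\tau(t),s,\gamma(t)},\qquad|v|_{s,\pm}=|a^{\pm1/2}v|_s .
\]
For $s\in\{r-\frac12,r\}$, comparing symbols by \eqref{m} and \eqref{a} gives
\begin{gather}
|v|_{s+1/2}\le\lambda^{-1/2}|v|_{s,+},\qquad|v|_{s,-}\le\lambda^{-1/2}|v|_{s-1/2},\label{gain}\\
|f_0|\,|v|_{s,-}\le\tfrac16|v|_{s,+},\qquad K|v|_{s+1/2}^2+\delta^2|\partial_zv|_s^2\le\tfrac12|v|_{s,+}^2 .\label{absorb}
\end{gather}
The last inequality uses $K\le\lambda/2$ and $\delta^2\le\nu/4$. Since $a$ is comparable to $\jb k+\nu k_3^2$, we also have
\begin{equation}\label{equiv}
|v|_{s,+}^2\simeq|v|_{s+1/2}^2+\nu|\partial_zv|_s^2,
\end{equation}
with constants that depend on the parameters but not on $t$ or $v$.

For $v\in\Dc_0$ with $|v|_r<\infty$, define
\[
\pi_tv=\frac{\rho\,v}{\max\{\rho,|v|_r\}},\qquad F(t,v)=\Pi Q(\pi_tv,\pi_tv)+f_0\Pi v^\perp .
\]
The map $\pi_t$ is the nearest point projection onto a closed ball of a Hilbert space, and it multiplies $v$ by a number in $(0,1]$. Therefore
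\begin{equation}\label{pi}
|\pi_tv|_r\le\rho,\qquad|\pi_tu-\pi_tv|_r\le|u-v|_r,\qquad|\pi_tv|_{r+1/2}\le|v|_{r+1/2}.
\end{equation}
The modified system is
\begin{equation}\label{modified}
dV+\big[F(t,V)+f-\nu\partial_{zz}V\big]\,dt=\sigma(V)\,dW,\qquad V(0)=V_0 .
\end{equation}
It agrees with \eqref{abstract} as long as $|V|_r\le\rho$.

\subsection{Energy estimates}\label{sec:energy}

The first lemma gives a global Lipschitz bound at index $r-\frac12$ and a linear growth bound at index $r$.

\begin{lemma}\label{lem:coeff}
Let $t\in[0,T]$, and let $u,v\in\Dc_0$ have finite norm $|\cdot|_{r,+}$. Then
\begin{align}
|F(t,u)-F(t,v)|_{r-1/2,-}^2+|\sigma(u)-\sigma(v)|_{r-1/2}^2&\le\tfrac34|u-v|_{r-1/2,+}^2,\label{lip}\\
|F(t,v)+f|_{r,-}^2+|\sigma(v)|_r^2&\le\tfrac34|v|_{r,+}^2+K+2|f|_r^2 .\label{growth}
\end{align}
\end{lemma}

\begin{proof}
Write $\pi=\pi_t$. By bilinearity,
\[
Q(\pi u,\pi u)-Q(\pi v,\pi v)=Q(\pi u-\pi v,\pi u)+Q(\pi v,\pi u-\pi v).
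\]
Lemma~\ref{lem:product} and \eqref{pi} give
\begin{align*}
|Q(\pi u,\pi u)-Q(\pi v,\pi v)|_{r-1}&\le4c\rho\,|u-v|_r,\\
|Q(\pi v,\pi v)|_{r-1/2}&\le2c\rho\,|v|_{r+1/2}.
\end{align*}
Apply \eqref{gain} to both sides of these inequalities and note that $4c\rho/\lambda\le\frac16$. Adding the Coriolis term by \eqref{absorb}, we obtain
\[
|F(t,u)-F(t,v)|_{r-1/2,-}\le\tfrac13|u-v|_{r-1/2,+},\qquad|F(t,v)|_{r,-}\le\tfrac13|v|_{r,+}.
\]
By \eqref{noise} and \eqref{absorb},
\[
|\sigma(u)-\sigma(v)|_{r-1/2}^2\le\tfrac12|u-v|_{r-1/2,+}^2,\qquad|\sigma(v)|_r^2\le K+\tfrac12|v|_{r,+}^2 .
\]
Finally, $|f|_{r,-}\le|f|_r$ because $a\ge1$. Both claims follow, since $\frac29+\frac12\le\frac34$.
\end{proof}

For a process $v$ on $[0,T]$, put
\[
\tn v_s^2=\Eb\int_0^Te^{-2\beta t}|v(t)|_{s,+}^2\,dt .
\]
The second lemma concerns the linear equation
\begin{equation}\label{linear}
dy-\nu\partial_{zz}y\,dt=n\,dt+g\,dW,\qquad y(0)=y_0 .
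\end{equation}

\begin{lemma}\label{lem:linear}
Let $s\in\{r-\frac12,r\}$. Let $y_0$ be $\Fc_0$-measurable with values in $\Dc_0$, and let $n$ and $g$ be progressively measurable with values in $\Dc_0$ and $L_2(\Uc,\Dc_0)$. Suppose that
\[
I:=\Eb\|y_0\|_{\tau_0,s,0}^2+\Eb\int_0^Te^{-2\beta t}\big(|n|_{s,-}^2+|g|_s^2\big)\,dt<\infty .
\]
Then \eqref{linear} has an adapted $\Dc_0$-valued solution $y$, depending linearly on $(y_0,n,g)$, such that
\[
\tn y_s^2\le I\qquad\text{and}\qquad e^{\phi}y\in L^2\big(\Omega;C([0,T];H^s)\big).
\]
\end{lemma}

\begin{proof}
Let $\hat g_k:\Uc\to\mathbb C^2$ be the operator that sends $e$ to the $k$-th Fourier coefficient of $ge$. Define
\[
\hat y_k(t)=e^{-\nu k_3^2t}\Big(\hat y_{0,k}+\int_0^te^{\nu k_3^2t'}\big(\hat n_k\,dt'+\hat g_k\,dW\big)\Big).
\]
These coefficients are continuous and adapted, satisfy \eqref{constraints}, and solve \eqref{linear} mode by mode.

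Fix $k$, and let $x_k,p_k,q_k$ be $\hat y_k,\hat n_k,\hat g_k$ multiplied by $e^{\phi_t(k)-\beta t}$. With $a=a(k)$,
\[
dx_k+ax_k\,dt=p_k\,dt+q_k\,dW .
\]
It\^o's formula and the inequality $2|x_k||p_k|\le a|x_k|^2+a^{-1}|p_k|^2$ yield
\begin{equation}\label{ito}
|x_k(t)|^2+a\int_0^t|x_k|^2\,dt'\le J_k+\mathcal M_t,\qquad t\le T,
\end{equation}
where
\[
J_k=|x_k(0)|^2+\int_0^T\big(a^{-1}|p_k|^2+|q_k|^2\big)dt,\qquad
\mathcal M_t=2\operatorname{Re}\int_0^t\overline{x_k}\cdot q_k\,dW .
\]
The explicit formula and Doob's inequality show that $\Eb\sup_t|x_k|^2<\infty$. By \eqref{BDG},
\[
\Eb\sup_t|\mathcal M_t|\le C\,\Eb\Big(\int_0^T|x_k|^2|q_k|^2dt\Big)^{1/2}\le\tfrac12\Eb\sup_t|x_k|^2+C\,\Eb J_k .
\]
In particular $\mathcal M$ is a martingale. Take the expectation of \eqref{ito} at $t=T$, and separately the expectation of its supremum in $t$. This gives
\[
a\,\Eb\int_0^T|x_k|^2dt\le\Eb J_k,\qquad\Eb\sup_t|x_k|^2\le C\,\Eb J_k,
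\]
with an absolute constant $C$.

Now multiply by $m_s(k)^2$ and sum, noting that $\sum_km_s^2\,\Eb J_k=I$. The first bound becomes $\tn y_s^2\le I$. The second becomes
\[
\Eb\sum_km_s^2\sup_t|x_k|^2\le CI .
\]
Hence, a.s., the Fourier series of $e^{\phi_t}y(t)$ converges in $H^s$ uniformly in $t$. Its partial sums are continuous, so $e^\phi y\in L^2(\Omega;C([0,T];H^s))$. Since $s>2$, both $\partial_{zz}y$ and $n$ are square integrable on $\Omega\times(0,T)$ with values in $\Dc_0$. Thus \eqref{linear} holds in $\Dc_0$.
\end{proof}

\subsection{Local existence}

Take $\kappa=\nu/8$. Fix a stochastic basis, a process $W$, and an $\Fc_0$-measurable $V_0$ with law $\mu_0$.

\begin{proposition}\label{prop:existence}
The modified system \eqref{modified} has an adapted solution on $[0,T]$ with $\tn V_r<\infty$ and $e^\phi V\in L^2(\Omega;C([0,T];H^r))$.
\end{proposition}

\begin{proof}
On $[0,T]$ we have $\tau\le\tau_0$ and $\gamma\le\nu\tau_0/8$. By \eqref{force}, the number
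\[
A=M^2+\int_0^T\big(K+2|f|_r^2\big)\,dt
\]
is therefore finite. Let $X$ be the set of progressively measurable $\Dc_0$-valued processes $v$ with $\tn v_r^2\le4A$, where processes equal $dt\otimes\Pb$-a.e.\ are identified. Give $X$ the weaker distance $\tn{u-v}_{r-1/2}$. This distance comes from a weighted $L^2$ space, in which $X$ is closed by Fatou's lemma. So $X$ is complete, and it contains $0$.

For $v\in X$, let $\Phi(v)$ be the solution of \eqref{linear} with
\[
y_0=V_0,\qquad n=-F(t,v)-f,\qquad g=\sigma(v).
\]
These coefficients are defined a.e.\ by \eqref{equiv}. They are progressively measurable because $Q$ and $\sigma$ are continuous. Lemma~\ref{lem:linear} with $s=r$, together with \eqref{growth} and \eqref{initial}, gives
\[
\tn{\Phi(v)}_r^2\le A+\tfrac34\tn v_r^2\le4A .
\]
The same lemma with $s=r-\frac12$, together with \eqref{lip}, gives
\[
\tn{\Phi(u)-\Phi(v)}_{r-1/2}^2\le\tfrac34\tn{u-v}_{r-1/2}^2 .
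\]
Thus $\Phi$ is a contraction of $X$ and has a fixed point $v$. Let $V$ be the continuous process $\Phi(v)$ provided by Lemma~\ref{lem:linear} with $s=r$. It has the stated regularity. It solves \eqref{modified} because $V=v$ a.e.
\end{proof}

\begin{proof}[Proof of existence in Theorems~\ref{thm:inviscid} and \ref{thm:viscous}]
The process $t\mapsto|V(t)|_r$ is adapted and continuous, and it starts below $M\le\rho$ a.s. Hence
\[
\eta=\inf\{t\in[0,T]:\ |V(t)|_r\ge\rho\},\qquad\inf\emptyset=\infty,
\]
is an a.s.\ positive stopping time. For $t\le\eta\wedge T$ we have $\pi_tV=V$, so \eqref{modified} reduces to \eqref{abstract}. Proposition~\ref{prop:existence} and \eqref{equiv} give the regularity required in Definition~\ref{def:solution}. Thus $(V,\eta\wedge T)$ is a local solution.

For a martingale solution, it suffices to take as basis the product of $(\Dc_{\tau_0,r,0},\mu_0)$ with any space carrying $W$, with the augmented natural filtration.
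\end{proof}

\subsection{Pathwise uniqueness}

The next proposition completes the proof of both theorems. The two solutions in it may have different radii, and they need not stay in the ball of radius $\rho$.

\begin{proposition}\label{prop:uniqueness}
Assume \eqref{noise}. Let $(V^i,\zeta_i)$, $i=1,2$, be local solutions with radii $\tau_i,\gamma_i$, on the same stochastic basis and with the same $W$. Then, a.s.\ on $\Omega_0=\{V^1(0)=V^2(0)\}$, we have $V^1=V^2$ on $[0,\zeta_1\wedge\zeta_2]$.
\end{proposition}

\begin{proof}
Fix an integer $N\ge1$. Let $\zeta$ be the minimum of $\zeta_1$, $\zeta_2$ and the first time at which one of the norms $\|V^i(t)\|_{\tau_i(t),r,\gamma_i(t)}$ is at least $N$. By continuity, a.s.\ $\zeta=\zeta_1\wedge\zeta_2$ for all large $N$. So it is enough to show that
\[
R(t)=\mathds 1_{\Omega_0}\,(V^1-V^2)(t\wedge\zeta)
\]
vanishes.

Choose $\tau_*\in(0,\tau_0]$ below both functions $\tau_i$. Use the norms and the map $F$ of Section~\ref{sec:modified} with $(\tau_*,N,0)$ in place of $(\tau_0,\rho,\kappa)$, and call the resulting time $T_*$. These norms have smaller radii than the solutions. Hence $\pi_tV^i=V^i$ for $t<\zeta\wedge T_*$. With $\chi(t)=\mathds 1_{\Omega_0}\mathds 1_{\{t<\zeta\}}$, we also have $\tn{\chi V^i}_r<\infty$ by Definition~\ref{def:solution} and \eqref{equiv}.

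Let $y$ be the solution of \eqref{linear} on $[0,T_*]$ with
\[
y_0=0,\qquad n=-\chi\,\big(F(t,V^1)-F(t,V^2)\big),\qquad g=\chi\,\big(\sigma(V^1)-\sigma(V^2)\big).
\]
On $[0,\zeta\wedge T_*]$, each difference $\hat y_k-\hat R_k$ solves the ordinary differential equation $\dot x=-\nu k_3^2x$ with $x(0)=0$. So $y=R$ on this interval. By Lemma~\ref{lem:linear} and \eqref{lip},
\[
\tn{\chi R}_{r-1/2}^2\le\tn y_{r-1/2}^2\le\tfrac34\tn{\chi R}_{r-1/2}^2<\infty .
\]
All these quantities are therefore zero. Thus $y=0$, and $R=0$ on $[0,T_*]$ a.s.

The time $T_*$ is deterministic and depends only on $\tau_*$, $N$, $r$ and $K$. Since $R(T_*)=0$, we can shift the time origin, the filtration and $W$ by $T_*$, replace $\zeta$ by $(\zeta-T_*)^+$, and repeat the argument. As $\zeta$ is bounded, finitely many steps cover $[0,\zeta]$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof uses the structure of the nonlinearity only through Lemma~\ref{lem:product}. In particular, it does not use the cancellation of $Q$ or of the Coriolis term in the $L^2$ energy. The inviscid and viscous cases differ only in the weights and in the verification of \eqref{a}. The argument does rely on the Lipschitz bound for $\sigma$ at index $r-\frac12$, which is among the hypotheses of \cite{HL}. It does not address noise that is Lipschitz only at index $r$, or horizontal transport noise.

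\appendix
\section{Estimate of the nonlinear term}

The following is the usual product estimate in spaces with exponential Fourier weights (compare \cite{FT}), applied to the first derivatives of $u$ and $v$.

\begin{lemma}\label{lem:product}
Let $r>\frac52$. There is a constant $c=c(r)$ such that for $s\in\{r,r+\frac12\}$, all radii $\tau,\gamma\ge0$ and all $u,v\in\Dc_{\tau,s,\gamma}$,
\[
\|Q(u,v)\|_{\tau,s-1,\gamma}\le c\,\big(\|u\|_{\tau,s,\gamma}\|v\|_{\tau,r,\gamma}+\|u\|_{\tau,r,\gamma}\|v\|_{\tau,s,\gamma}\big).
\]
\end{lemma}

\begin{proof}
Since $u\in\Dc_0$, the function $w=w(u)$ is periodic and odd in $z$. Hence $\hat w_j=0$ if $j_3=0$. Otherwise $\hat w_j=-j'\cdot\hat u_j/j_3$. In all cases $|\hat w_j|\le|j||\hat u_j|$, and so
\[
|\widehat{Q(u,v)}_k|\le\sum_{j+l=k}\jb j|\hat u_j|\,\jb l|\hat v_l| .
\]
Let $\phi(k)=\tau h(k)+\gamma|k_3|$, and put
\[
b_j=\jb je^{\phi(j)}|\hat u_j|,\qquad d_l=\jb le^{\phi(l)}|\hat v_l| .
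\]
For $k=j+l$ we have $\phi(k)\le\phi(j)+\phi(l)$ and $\jb k^{s-1}\le2^{s-1}\big(\jb j^{s-1}+\jb l^{s-1}\big)$. Therefore
\[
\jb k^{s-1}e^{\phi(k)}|\widehat{Q(u,v)}_k|\le2^{s-1}\Big[\big(\jb\cdot^{s-1}b\big)*d+b*\big(\jb\cdot^{s-1}d\big)\Big]_k .
\]
By Young's inequality, the $\ell^2$ norm of the right side is at most
\[
2^{s-1}\Big(\|\jb\cdot^{s-1}b\|_{\ell^2}\|d\|_{\ell^1}+\|b\|_{\ell^1}\|\jb\cdot^{s-1}d\|_{\ell^2}\Big).
\]
Since $2r-2>3$, the sum $\sum_j\jb j^{2-2r}$ is finite. The Cauchy--Schwarz inequality then gives $\|b\|_{\ell^1}\le C_r\|\jb\cdot^{r-1}b\|_{\ell^2}$, and likewise for $d$. The claim follows because each weight $m_s$ is comparable to $\jb k^s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHS} A.~Agresti, M.~Hieber, A.~Hussein and M.~Saal, The stochastic primitive equations with transport noise and turbulent pressure, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12 (2024), 53--133.

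\bibitem{BS} Z.~Brze\'zniak and J.~Slav\'ik, Well-posedness of the 3D stochastic primitive equations with multiplicative and transport noise, \emph{J. Differential Equations} 296 (2021), 617--676.

\bibitem{CINT} C.~Cao, S.~Ibrahim, K.~Nakanishi and E.~S.~Titi, Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics, \emph{Comm. Math. Phys.} 337 (2015), 473--482.

\bibitem{CT} C.~Cao and E.~S.~Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, \emph{Ann. of Math.} 166 (2007), 245--267.

\bibitem{CL} J.-Y.~Chemin and N.~Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, \emph{J. Differential Equations} 121 (1995), 314--328.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

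\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz and R.~Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Phys. D} 240 (2011), 1123--1144.

\bibitem{FT} C.~Foias and R.~Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

\bibitem{GILT} T.-E.~Ghoul, S.~Ibrahim, Q.~Lin and E.~S.~Titi, On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations, \emph{Arch. Ration. Mech. Anal.} 243 (2022), 747--806.

\bibitem{HL} R.~Hu and Q.~Lin, Local martingale solutions and pathwise uniqueness for the three-dimensional stochastic inviscid primitive equations, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023); arXiv:2201.05924.

\bibitem{HL2} R.~Hu and Q.~Lin, Pathwise solutions for stochastic hydrostatic Euler equations under the local Rayleigh condition, arXiv:2301.07810.

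\bibitem{HLL1} R.~Hu, Q.~Lin and R.~Liu, Regularization by noise for the inviscid primitive equations, arXiv:2407.21336.

\bibitem{HLL2} R.~Hu, Q.~Lin and R.~Liu, On the local well-posedness of fractionally dissipated primitive equations with transport noise, arXiv:2501.09956.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Kato} T.~Kato, Quasi-linear equations of evolution, with applications to partial differential equations, in \emph{Spectral Theory and Differential Equations}, Lecture Notes in Math. 448, Springer, 1975, 25--70.

\bibitem{KTVZ} I.~Kukavica, R.~Temam, V.~Vicol and M.~Ziane, Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain, \emph{J. Differential Equations} 250 (2011), 1719--1746.

\bibitem{LO} C.~D.~Levermore and M.~Oliver, Analyticity of solutions for a generalized Euler equation, \emph{J. Differential Equations} 133 (1997), 321--339.

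\bibitem{LLT} Q.~Lin, X.~Liu and E.~S.~Titi, On the effect of fast rotation and vertical viscosity on the lifespan of the 3D primitive equations, \emph{J. Math. Fluid Mech.} 24 (2022).

\bibitem{Majda} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{PZZ} M.~Paicu, P.~Zhang and Z.~Zhang, On the hydrostatic approximation of the Navier--Stokes equations in a thin strip, \emph{Adv. Math.} 372 (2020), 107293.

\bibitem{Ren} M.~Renardy, Ill-posedness of the hydrostatic Euler and Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 877--886.

\bibitem{SS} M.~Saal and J.~Slav\'ik, Stochastic primitive equations with horizontal viscosity and diffusivity, \emph{Electron. J. Probab.} 28 (2023), 1--56.

\bibitem{WZ} Y.-G.~Wang and M.~Zhao, Local and global existence for the stochastic Prandtl equation driven by multiplicative noises in two and three dimensions, arXiv:2408.04546.

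\bibitem{Wong} T.~K.~Wong, Blowup of solutions of the hydrostatic Euler equations, \emph{Proc. Amer. Math. Soc.} 143 (2015), 1119--1125.

\end{thebibliography}

\end{document}
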